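# Restoration of stable scaling regimes in $d\ge2$ developed turbulence by anisotropic forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomly stirred turbulence is studied with the one-loop renormalization group (RG), allowing an arbitrary angular profile of the force and an arbitrary viscosity tensor. For weakly anisotropic forcing the Kolmogorov fixed point is known to be unstable below a borderline dimension, $d_c=2.68$ in the $\epsilon$ expansion and $d_c=2.44$ in the double expansion. We show that suitable forcing removes both borderlines and gives a stable regime in two dimensions. At $d=2$, for the profile $1+A\cos6\theta$, the fixed point is stable against all anisotropic perturbations when $|A|>\sqrt{658}/29\approx0.885$, and unstable below this value. A continuation of such a profile is stable against uniaxial perturbations for every $2<d\le3$. In the double expansion we also obtain, in closed form, a curve along which $d_c$ falls from $2.44$ to $2$.

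## 1 Introduction

The Navier–Stokes equation with a random force of spectrum $k^{4-d-2\epsilon}$ is a standard model of developed turbulence [1–3]. For isotropic forcing its RG equations have an infrared (IR) stable fixed point, whose exponents take the Kolmogorov values at $\epsilon=2$. Real forcing has preferred directions, and these generate anisotropic viscosities. A scaling regime is therefore robust only if its fixed point is attractive in these additional couplings as well.

Weak uniaxial anisotropy was examined for $d>2$ in Refs. [4,5]. The fixed point is stable at $d=3$ and loses stability below $d_c=2.68$ [5]. Finite anisotropy was treated numerically in Refs. [6,7], again for $d>2$.

At $d=2$ the force correlator acquires divergences of its own. Honkonen and Nalimov [8] removed them by a local counterterm and a double expansion in $\epsilon$ and $\delta=(d-2)/2$. With this method Antonov and Runov [9] found that weak anisotropy destabilizes the planar fixed point. Hnatich, Jonyova, Jurcisin and Stehlik [10] retained the $d$-dependence of the residues in the minimal subtraction (MS) scheme and obtained $d_c=2.44$ at $\epsilon=2$. The review [11] reports the same picture. To our knowledge, no fixed point of this model has been found that is stable against anisotropic perturbations at $d=2$.

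These studies use a two-parameter force which, in the plane, contains only the angular harmonics $0$ and $2$. In the present paper the force has an arbitrary angular profile $h$, with $\langle h\rangle=1$ and $\kappa=\langle h^2\rangle$. We obtain four one-loop results.

1. At $d=2$ we give the exact stability criterion for all mirror-symmetric six-fold profiles. It holds for $h=1+A\cos6\theta$ when $|A|>\sqrt{658}/29$. The perturbations need not respect any symmetry.
2. In the ordinary $\epsilon$ expansion, one explicit polynomial profile is stable against uniaxial perturbations for all $2<d\le3$. The borderline $2.68$ is then absent.
3. In the scheme of Ref. [10], for a class of profiles labelled by $\kappa$, the borderline decreases strictly from $2.44$ at $\kappa=1$ to $2$ at $\kappa=688/121$. For larger $\kappa$ it is absent.
4. At $d=3$, stability under weak anisotropy extends from uniaxial viscosities to all viscosity tensors.

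Two ingredients come from earlier work. We compute the eddy viscosity from the response to a uniform strain, in the manner of Kraichnan [12]. It is also well known that six-fold symmetry makes a planar eddy viscosity isotropic [13]. That fact forbids the dangerous perturbation only while the symmetry is exact. We show that the perturbation actually decays.

Section 2 describes the model and its divergences. Section 3 contains the RG analysis, and Section 4 discusses its scope. Appendix I gives the angular integrals, and Appendix II proves the inequalities needed for stability.

## 2 Description of the Model. UV Divergences

The incompressible velocity field obeys

$$\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v+L\mathbf v+\nabla\mathcal P=\boldsymbol\phi,\qquad L(\mathbf k)=k^2\nu(\hat k).\tag{1}$$

Let $P=1-\hat k\hat k^T$. We call a matrix $P\,n(\hat k)P$ a *local structure* if the entries of $n$ are real quadratic forms in $\hat k$. The viscosity $\nu$ is any local structure whose symmetric part is positive on transverse vectors.

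The force is Gaussian and white in time, with spectrum

$$D(\mathbf k)=k^{4-d}\left[D_1k^{-2\epsilon}h(\hat k)P+k^{2\delta}D_2(\hat k)\right].\tag{2}$$

Here $D_1$ is a number, $h\ge0$ is even, and $D_2$ is a symmetric local structure. Angular brackets denote the average over the unit sphere. We consider $\epsilon>0$ and $2\le d\le3$.

For non-integer $d$ we take $h$ to depend only on $\xi=\mathbf n\cdot\hat k$, where $\mathbf n$ is a fixed axis. We then use the uniaxial structures $P$, $\xi^2P$, $P\mathbf n\mathbf n^TP$ and $\xi^2P\mathbf n\mathbf n^TP$, as in Refs. [5,10].

The power counting of Refs. [3,8,10] does not use rotation invariance. Each external response field $v'$ carries a factor of its wave vector, and Galilean invariance protects the vertex. Superficial divergences thus occur only in $\langle v'v\rangle_{\rm 1PI}$ and, near $d=2$, in $\langle v'v'\rangle_{\rm 1PI}$. They are local and are absorbed in $\nu$ and $D_2$. The profile $h$ is not renormalized.

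The one-loop graph for $\langle v'v\rangle$ is the linear response of the Reynolds stress of the Gaussian theory to a background flow $ue^{i\mathbf k\cdot\mathbf x}$. A uniform flow has no effect, so the divergent part is the response to a uniform gradient. Take $|k|=1$ and $u,u'\perp k$, denote the loop momentum by $q$, and put

$$M=uk^T,\qquad S=\tfrac12(uk^T+ku^T),\qquad B=\tfrac12(u'k^T+ku'^T),\qquad w=M^Tq .$$

Define transverse matrices $C(q)$ and $X(q)$ by

$$LC+CL^T=D,\qquad L^TX+XL=PBP.\tag{3}$$

The matrix $C$ is the equal-time covariance. In the logarithmic theory $C$ and $X$ are homogeneous of degrees $2-d$ and $-2$.

In the flow $Mx$ the covariance changes by $C'$, where

$$LC'+C'L^T=P\left[(w\cdot\partial_q)C-MC-CM^T\right]P .$$

The correction to $u'\cdot\nu u$ is $-\int{\rm tr}(BC')\,d^dq/(2\pi)^d$. We insert the second equation in (3) and integrate by parts. This is legitimate because ${\rm div}\,w=0$ and the divergence of a homogeneous field of degree $1-d$ has zero angular average. The correction becomes $s_d\,\eta\int dq/q$, where $s_d$ is the area of the unit sphere divided by $(2\pi)^d$, and

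$$\eta=\big\langle{\rm tr}\,C\left[(w\cdot\partial_q)X+2XM\right]\big\rangle.\tag{4}$$

The graph for $\langle v'v'\rangle$ is the time-integrated autocorrelation of the stress $B_{ij}v_iv_j$. Wick's theorem gives $4\int_0^\infty{\rm tr}(Be^{-Lt}CBCe^{-L^Tt})\,dt$ for each $q$. Its angular coefficient is therefore

$$\zeta=4\,\langle{\rm tr}(XCBC)\rangle.\tag{5}$$

Both $\eta$ and $\zeta$ are read as local structures in $k$. They cover all three schemes in use:

- In the $\epsilon$ expansion at fixed $d>2$, $D_2$ is omitted.
- In the double expansion with standard MS, (4) and (5) are evaluated at $d=2$.
- In the modified MS scheme of Ref. [10], their $d$-dependence is kept.

## 3 RG Analysis and Stability of the Fixed Point

With $\ell=\ln(\mu/k)$, the running parameters satisfy

$$\partial_\ell\nu=s_d\eta,\qquad\partial_\ell D_1=2\epsilon D_1,\qquad\partial_\ell D_2=s_d\zeta-2\delta D_2 .$$

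Introduce

$$\gamma=\frac{2\epsilon}3,\qquad m=3+\frac{3\delta}\epsilon\ge3,\qquad\eta_0=\frac{d-1}{4(d+2)},\qquad r=\frac{d^2-2}{d(d-1)} .$$

Divide $\nu$ by $e^{\gamma\ell}$ and $D$ by $e^{3\gamma\ell}$, and absorb the constant $s_d\eta_0/\gamma$ into $D$. A dot will denote the derivative with respect to $\gamma\ell$. Then $D_1$ is constant, and

$$\dot\nu=\eta/\eta_0-\nu,\qquad\dot D_2=\zeta/\eta_0-mD_2.\tag{6}$$

These are the equations for the usual invariant charges in other coordinates. If $\bar\nu$ is the isotropic part of $\nu$, the charges are $D_1/\bar\nu^3$, $D_2/\bar\nu^3$ and the anisotropic components of $\nu/\bar\nu$.

Let $\Omega$ be minus the Jacobian of (6) at a fixed point. The correction exponents are $\gamma$ times its eigenvalues, and IR stability means that their real parts are positive. For a $3\times3$ block with characteristic polynomial $x^3-c_1x^2+c_2x-c_3$, this is the Routh–Hurwitz condition

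$$c_1>0,\qquad c_3>0,\qquad c_1c_2>c_3.\tag{7}$$

Suppose that $h$ and $h^2$ contain no harmonics of degree $2$ or $4$. At $\nu=P$ the integrands in (4) and (5) are the force profile, or its square, times a polynomial of degree four. Only their isotropic parts contribute. Normalizing $\nu$ by the symmetry $\nu\to c\nu$, $D\to c^3D$, we obtain the fixed point

$$\nu=P,\qquad D=fP,\qquad f=\rho+(1-\rho)h,\qquad m\rho=rF,\qquad F\equiv\langle f^2\rangle=1+(\kappa-1)(1-\rho)^2.\tag{8}$$

Since $1\le r\le7/6$, there is a unique solution $\rho\in(0,1)$. Both $\rho$ and $F$ increase with $\kappa$, and $1\le F<m$. In the $\epsilon$ expansion one has $\rho=0$, and no condition on $h^2$ is needed.

The fixed point (8) has the Kolmogorov-type covariance $C\propto k^{2-d-4\epsilon/3}f(\hat k)P$, with the amplitude given to leading order. Its isotropic block is

$$\Omega_0=\begin{pmatrix}3&-1\\3rF&m-2r\end{pmatrix}.$$

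The trace is positive and the determinant is at least $3(m-r)>0$, so this block is stable. In the $\epsilon$ expansion it reduces to the single eigenvalue $3$.

***The two-dimensional case.*** In the plane a transverse matrix is a scalar, and a local structure is a trigonometric polynomial with harmonics $0,\pm2,\pm4$. There are ten real couplings, five in $\nu$ and five in $D_2$. The planar fluid has $m=3$. We keep $m$ free in order to cover the standard double expansion.

Let $\theta$ and $\vartheta$ be the polar angles of $q$ and $k$, let $\varphi=\theta-\vartheta$, and let $\hat e\perp q$ be a unit vector. Then $\eta_0=1/16$, $\hat e\cdot M\hat e=-\sin\varphi\cos\varphi$, and

$$C=\frac{D\,\hat e\hat e^T}{2\nu},\qquad X=-\frac{\sin\varphi\cos\varphi}{2\nu q^2}\,\hat e\hat e^T,\qquad w\cdot\partial_q=\sin\varphi\,(\cos\varphi\;q\partial_q-\sin\varphi\,\partial_\theta).$$

Substitution in (4)–(6) gives, for any profile and any viscosity,

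$$\begin{aligned}\dot\nu(\vartheta)&=\Big\langle\frac D{\nu^2}\Big[1+2\cos2\varphi-3\cos4\varphi-\frac{\partial_\theta\nu}\nu\big(\sin2\varphi-\tfrac12\sin4\varphi\big)\Big]\Big\rangle-\nu(\vartheta),\\ \dot D_2(\vartheta)&=\Big\langle\frac{D^2}{\nu^3}(1-\cos4\varphi)\Big\rangle-mD_2(\vartheta).\end{aligned}\tag{9}$$

Let $h(\theta)$ be even, with period $\pi/3$, and put $f_6=\langle f\cos6\theta\rangle$ and $F_6=\langle f^2\cos6\theta\rangle$. Perturb $\nu$ by $\sum y_le^{il\theta}$ and $D_2$ by $\sum z_le^{il\theta}$. Only harmonics congruent modulo $6$ mix. Besides $\Omega_0$, the linearization of (9) consists of the system

$$\begin{aligned}\dot y_2&=-2y_2-4f_6y_{-4}+z_2,\\ \dot y_{-4}&=\tfrac72f_6y_2+y_{-4}-\tfrac32z_{-4},\\ \dot z_{-4}&=\tfrac32F_6y_2+\tfrac32Fy_{-4}-(m+1)z_{-4}-f_6z_2,\\ \dot z_2&=-mz_2\end{aligned}\tag{10}$$

and its complex conjugate. The variable $z_2$ decays. For the remaining block,

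$$c_1=m+2,\qquad c_2=m-1+14f_6^2+\tfrac94F,\qquad c_3=\tfrac92F+14(m+1)f_6^2-9f_6F_6-2(m+1).$$

It follows that

$$c_1c_2-c_3=(m+2)(m-1)+2(m+1)+14f_6^2+9f_6F_6+\tfrac94mF .$$

This is positive, because $|F_6|\le F<m$ gives $14f_6^2+9f_6F_6\ge-\frac{81}{56}mF$. Only the sign of $c_3$ matters. *The fixed point is stable against all perturbations when*

$$9F+28(m+1)f_6^2-18f_6F_6>4(m+1),\tag{11}$$

*and unstable when the inequality is reversed.*

For $h=1$ and $m=3$ the eigenvalues of the block are $2$, $7/2$ and $-1/2$. The last one is the instability found in Ref. [9].

Now take $h=1+A\cos6\theta$ with $|A|\le1$. Equation (8) gives

$$F=1+2f_6^2,\qquad F_6=2f_6,\qquad A=\frac{2mf_6}{m-1-2f_6^2},$$

and $A$ increases with $f_6$. Condition (11) becomes $f_6^2>(4m-5)/(28m+10)$, that is,

$$A^2>A_c^2=\frac{2(4m-5)(14m+5)}{(14m-13)^2}.\tag{12}$$

For $m\ge3$ the right side decreases from $658/841$ to $4/7$. Hence *the planar Kolmogorov regime is IR stable for $\sqrt{658}/29<|A|\le1$. For these $A$ it is also stable along every ray $\delta/\epsilon\ge0$ of the double expansion.*

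The mechanism can be read from (10). The sixth harmonic of the force couples the growing fourth harmonic of the viscosity to the damped second harmonic. The two couplings have opposite signs, so the feedback is restoring.

Stability does not require exact symmetry of the force. The right sides of (9), and their derivatives with respect to the couplings, depend continuously on $h\in L^2$. By the implicit function theorem, every profile close enough to one satisfying (11) has a stable fixed point, in general with anisotropic viscosity.

***Linearization in $d$ dimensions.*** Put $\nu=P+N$ and $D=fP+Z$, and let $N_s$ be the symmetric part of $N$. On the unit sphere, (3) gives to first order

$$C=\tfrac12(fP+Z-fN_s),\qquad X=\tfrac12PBP-\tfrac14(N^TPBP+PBPN).$$

With $\sigma=q\cdot Sq$ and the spherical gradient $\nabla_S$, the variations of (4) and (5) are

$$\eta'=\tfrac12\langle K(Z-fN_s)+fJ(N)\rangle,\qquad\zeta'=\big\langle{\rm tr}\big[(fZ-\tfrac32f^2N_s)BPB\big]\big\rangle,\tag{13}$$

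where

$$\begin{aligned}K(Y)&=-\sigma\,{\rm tr}(YB)-2Bq\cdot Yw+{\rm tr}(BMY),\\ J(N)&=\sigma\,{\rm tr}(NB)-\tfrac12w\cdot\nabla_S{\rm tr}(NB)-{\rm tr}(BNS)+Bq\cdot NSq .\end{aligned}$$

For traceless symmetric tensors $T$ and $T_4$, of ranks two and four, define

$$Y_1=(q\cdot Tq)P,\qquad Y_2=Y_1+PTP,\qquad Y_4=P\,T_4(\cdot,\cdot,q,q)P .$$

When $T$ and $T_4$ are built from $\mathbf n$, these structures and $P$ span the uniaxial ones. We use the abbreviations

$$t=d-2,\qquad\Delta=(d-1)(d+6),\qquad W=26-7d-d^2,\qquad\Lambda=d(d-1)(d+4),$$

$$a_1=1+\frac2{d(d-1)},\quad a_2=\frac{3d-5}{2(d-1)},\quad b_1=\frac{d-2}{d-1},\quad b_2=\frac{4(2d+1)}\Lambda,\quad n_0=1-\frac4{d(d-1)} .$$

***The $\epsilon$ expansion.*** Take

$$h=1+30h_6(\xi),\qquad h_6=\xi^6-\frac{15\xi^4}{d+8}+\frac{45\xi^2}{(d+6)(d+8)}-\frac{15}{(d+4)(d+6)(d+8)}.\tag{14}$$

The polynomial $h_6$ is the zonal harmonic of degree six, and $h>0$ for $2\le d\le3$ (Appendix II). At $d=2$ this profile is $1+\frac{15}{16}\cos6\theta$, which satisfies (12).

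In the basis $Y_1,Y_2,Y_4$, the integrals of Appendix I give

$$\Omega_\epsilon=\begin{pmatrix}a_1&b_1&-p\alpha\\-b_2&a_2&\frac{3d+8}{16}p\alpha\\\frac72\alpha&0&a_3\end{pmatrix},\qquad a_3=-\frac W\Delta+\frac{8\alpha t}{d+12},\tag{15}$$

where

$$p=\frac{2(d+1)}{(d+2)(d+4)},\qquad\alpha=\frac{86400\,(d+2)(d+3)}{d(d-1)(d+4)(d+6)^2(d+8)^2(d+10)} .$$

Isotropic forcing corresponds to setting $\alpha=0$. Stability is then lost at $W=0$, that is, at the known value $d=(\sqrt{153}-7)/2\approx2.68$.

With the stated $\alpha$, Appendix II verifies (7) on the whole interval. Thus *for the force (14) the Kolmogorov fixed point is stable against uniaxial perturbations for all $2<d\le3$.*

***The modified MS scheme.*** Equation (11) shows a second route to stability. The generated noise is quadratic in the force, so concentrating the force in narrow sectors increases $F$. To isolate this effect, consider profiles such that

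$$\langle hQ\rangle=\langle Q\rangle,\qquad\langle h^2Q\rangle=\kappa\langle Q\rangle\tag{16}$$

for all polynomials $Q(q)$ of degree at most eight.

Such profiles exist for every $d$ and every $\kappa\ge1$. Lyapunov's theorem [14] states that the range of a finite nonatomic vector measure is convex. Apply it to the five measures $\xi^{2j}(1-\xi^2)^{(d-3)/2}d\xi$, $0\le j\le4$, on $[0,1]$. It gives a set carrying the fraction $1/\kappa$ of each measure. Take $h=\kappa$ when $|\xi|$ lies in this set, and $h=0$ otherwise. By the continuity argument used above, smooth approximations to this profile retain its stability.

The polynomials in (13) have degree at most eight. Under (16) we may therefore replace $f$ by $1$ and $f^2$ by $F$. Appendix I then gives the blocks

$$\Omega_2=\begin{pmatrix}a_1&b_1&-b_1\\-b_2&a_2&0\\-\frac{6F(d+2)}\Lambda&\frac32Fn_0&m-n_0\end{pmatrix},\qquad\Omega_4=\frac1\Delta\begin{pmatrix}-W&12\\-12F&m\Delta+8\end{pmatrix}.\tag{17}$$

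The first acts on the $Y_1$ and $Y_2$ components of $N$ and the $Y_2$ component of $Z$. The $Y_1$ component of $Z$ is not generated and decays at rate $m$. The second block acts on the $Y_4$ components of $N$ and $Z$.

The block $\Omega_2$ is always stable (Appendix II), and $\Omega_4$ has positive trace. The stability condition is therefore $\det\Omega_4>0$, or

$$F>F_c=\frac{W(m\Delta+8)}{144}.\tag{18}$$

For $\kappa=1$ and $\epsilon=2$, the equation $F_c=1$ reads

$$(26-7d-d^2)\left[3(d-1)(d+2)(d+6)+32\right]=576 .$$

Its root is $d=2.44$, the value found in Ref. [10].

If $F_c<1$, then (18) holds for every $\kappa$. Otherwise, by (8), it is equivalent to

$$\kappa>\kappa_c(d)=1+\frac{F_c-1}{(1-\rho_c)^2},\qquad\rho_c=\frac{rF_c}m.\tag{19}$$

For $\epsilon\ge1$, both $F_c$ and $\rho_c$ decrease strictly with $d$ while $W>0$ (Appendix II). At $d=2$ they equal $16/9$ and $16/27$.

Hence *at $\epsilon=2$ the borderline dimension decreases strictly from $2.44$ to $2$ as $\kappa$ grows from $1$ to $688/121$. For $\kappa>688/121$ the fixed point is stable throughout $2\le d\le3$.* Some values of (19) at $\epsilon=2$ are:

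| $d_c$ | 2.44 | 2.4 | 2.3 | 2.2 | 2.1 | 2 |
|---|---|---|---|---|---|---|
| $\kappa$ | 1 | 1.3 | 2.3 | 3.6 | 4.8 | 5.7 |

***The three-dimensional case.*** For $h=1$, or under (16), the linearized equations are rotation invariant. The blocks (17) then describe all components of spins $2$ and $4$.

At $d=3$ a matrix quadratic form $n(q)$ has $54$ components. The $17$-dimensional space of forms $q(Eq)^T+(E'q)q^T$, with constant matrices $E$ and $E'$, is annihilated by the projectors. The remaining $37$ components have spins $0,1,2,2,3,3,4$.

The odd spins are absent from Refs. [5,10]. Their viscosity eigenvalues, computed in Appendix I, are $4/3$ for spin $1$, and $31/21$ and $6/7$ for spin $3$. Noise of odd spin is not generated, since $\zeta$ is a quadratic form in the spin-2 tensor $B$. It decays at rate $m$.

For isotropic forcing in the $\epsilon$ expansion, the complete spectrum is

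$$\frac\omega\gamma=3,\quad\frac43,\quad\frac{7\pm i\sqrt{11}}6,\quad\frac{31}{21},\quad\frac67,\quad\frac29 .$$

By continuity, *for weakly anisotropic forcing of any symmetry the three-dimensional regime is stable against all viscosity tensors, including nonsymmetric ones.* By (17) and (18), the same holds in the modified MS scheme.

## 4 Conclusion

The borderline dimension of anisotropic turbulence depends on the angular shape of the force, and a suitable shape eliminates it. In particular, the planar model has an open set of forcing profiles with an IR-stable Kolmogorov fixed point. The instability of Refs. [9,10] remains valid for nearly uniform profiles. Equations (11), (12) and (19) determine where it ends for the families considered here.

All results concern local stability in the one-loop RG. At $d=2$, and in the $\epsilon$ expansion at fixed $d>2$, the exponents found are the leading terms in $\epsilon$. Higher loops therefore cannot change the signs of their real parts for sufficiently small $\epsilon$ and a fixed smooth profile. For non-integer $d$ we have treated only uniaxial perturbations.

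The use of (19) at $\epsilon=2$ is a scheme-dependent extrapolation, exactly as the value $2.44$ is. Continuation to $\epsilon=2$ is itself under debate [15]. Simulations of isotropically stirred planar flow have also shown an inverse-cascade spectrum instead of the RG spectrum [16]. We make no claim about that strongly nonlinear regime.

## Appendix I

The average of a product of $2j$ components of $q$ is the sum over pairings multiplied by $\mu_{2j}=[d(d+2)\cdots(d+2j-2)]^{-1}$. For a local structure $Y$, put

$$\bar Y=\langle Y\rangle,\qquad U=\langle\sigma\,{\rm tr}(YB)\rangle,\qquad V(M)=\langle Bq\cdot YM^Tq\rangle .$$

Define $\mathcal KY=\langle K(Y)\rangle/2\eta_0$, $\mathcal JY=\langle J(Y)\rangle/2\eta_0$ and $\mathcal NY=\langle{\rm tr}(YBPB)\rangle/\eta_0$. The identity $\langle w\cdot\nabla_Sg\rangle=d\langle\sigma g\rangle$ gives

$$\begin{aligned}\eta_0\mathcal KY&=-\tfrac12U-V(M)+\tfrac12{\rm tr}(BM\bar Y),\\ \eta_0\mathcal JY&=\tfrac{2-d}4U+\tfrac12V(S)-\tfrac12{\rm tr}(B\bar YS),\\ \eta_0\mathcal NY&={\rm tr}(\bar YB^2)-V(B).\end{aligned}$$

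Under (16), the linearized equations are

$$\dot N=-N+\mathcal K(Z-N_s)+\mathcal JN,\qquad\dot Z=-mZ+\mathcal N(Z-\tfrac32FN_s).$$

*Even spins.* Let $e_0=u'\cdot u$, $e_1=(k\cdot Tk)e_0$, $e_2=u'\cdot Tu$ and $e_4=T_4(u',u,k,k)$. Then ${\rm tr}(TBM)=e_1/2$, ${\rm tr}(TBM^T)=e_2/2$ and ${\rm tr}(TBS)=e\equiv(e_1+e_2)/4$. The pairings give:

| $Y$ | $\bar Y$ | $U$ | $V(M)$ | $V(S)$ |
|---|---|---|---|---|
| $P$ | $1-1/d$ | $-\mu_4e_0$ | $d\mu_4e_0/2$ | $d\mu_4e_0/2$ |
| $Y_1$ | $-2\mu_4T$ | $-8\mu_6e$ | $\mu_4e_2-8\mu_6e$ | $2d\mu_6e$ |
| $PTP$ | $(d^2-2)\mu_4T$ | $-4(d+2)\mu_6e$ | $d\mu_4e_1/2-2d\mu_6e$ | $d(d+2)\mu_6e$ |
| $Y_4$ | $0$ | $x_4e_4$ | $x_4e_4$ | $x_4e_4$ |

Here $x_4=2\mu_4-12\mu_6+24\mu_8=2/[(d+2)(d+6)]$. Consequently:

| $Y$ | $\mathcal KY$ | $\mathcal JY$ | $\mathcal NY$ |
|---|---|---|---|
| $P$ | $P$ | $-P$ | $2rP$ |
| $Y_1$ | $\frac2{d(d-1)}Y_1-\frac{4(d+1)}\Lambda Y_2$ | $\frac{4d}\Lambda Y_2$ | $-\frac{4(d+2)}\Lambda Y_2$ |
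| $Y_2$ | $b_1Y_1$ | $\frac{3-d}{2(d-1)}Y_2$ | $n_0Y_2$ |
| $Y_4$ | $-\frac{12}\Delta Y_4$ | $\frac{8-2d}\Delta Y_4$ | $-\frac8\Delta Y_4$ |

These values yield $\Omega_0$, (17), and the $\alpha$-independent part of (15). They agree with the corresponding coefficients in Appendix I of Ref. [10].

*Odd spins.* For $Y=P\Phi P$ with $\Phi$ antisymmetric,

$$\bar Y=(1-2/d)\Phi,\qquad U=0,\qquad V(S)=(d-2)\mu_4\,{\rm tr}(B\Phi S),\qquad{\rm tr}(B\Phi S)=\tfrac14u'\cdot\Phi u .$$

At $d=3$ this gives $\mathcal JY=-Y/3$, hence the eigenvalue $4/3$.

For spin $3$, let $\Theta_{ij,kl}$ be traceless, symmetric within each pair, and antisymmetric under exchange of the pairs. It defines a symmetric structure $e_s=\Theta(u',u;k,k)$ and an antisymmetric one $e_a=\Theta(u',k;u,k)$. Both have $\bar Y=0$. For the first,

$$U=\frac{2e_a}{d(d+4)},\qquad V(S)=0,\qquad V(M)=\frac{e_a-e_s}{d(d+4)} .$$

For the second, $U=0$ and $V(S)=e_a/[(d+2)(d+4)]$. The block is triangular. At $d=3$ its eigenvalues are $1+10/21$ and $1-1/7$.

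*The sixth harmonic.* Let $H_l$ be the traceless part of $\mathbf n^{\otimes l}$, and $h_l=H_l(q,\dots,q)$. Then

$$H_l(\mathbf n,\cdot)=\lambda_lH_{l-1},\qquad\lambda_l=\frac{d+l-3}{d+2l-4}.$$

Take $T=H_2$ and $T_4=H_4$, and put $\beta=q\cdot Bq$. For a homogeneous polynomial $Q$:

- in degree below six, $\langle h_6Q\rangle=0$;
- in degree six, $\langle h_6Q\rangle$ is $6!\,\mu_{12}$ times the contraction of $H_6$ with the coefficient tensor of $Q$;
- in degree eight, $\langle h_6Q\rangle=\langle h_6\nabla^2Q\rangle/[2(d+12)]$.

We need the terms of degree at least six in $I(N)=[J(N)-K(N)]/2$. There are none for $Y_2$, which is quadratic in $q$. For $Y_1$ the only such term is $-\frac72h_2\beta\sigma$. It contributes $-\frac72\alpha Y_4$ to $\dot N$, where $\alpha=30\cdot6!\,\mu_{12}\lambda_6\lambda_5/\eta_0$. This is the value stated after (15).

For $Y_4$, put $\psi=H_4(\cdot,q,q,q)$. The relevant terms are

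$$4h_4\beta\sigma-\tfrac{11}2\sigma\,\psi\cdot Bq-2\beta\,\psi\cdot w-\tfrac12\beta\,\psi\cdot Sq-\tfrac32h_4\,Bq\cdot Sq.\tag{20}$$

By the rule for degree eight, the first term may be replaced by

$$\frac{16}{d+12}\left(2\sigma\,\psi\cdot Bq+2\beta\,\psi\cdot Sq+h_4\,Bq\cdot Sq\right).$$

The contractions follow from

$$(H_4)_{aijk}(H_6)_{ijkbcd}=\lambda_6\lambda_5\Big[\lambda_4n_a(H_3)_{bcd}-\frac3{d+4}(H_4)_{abcd}\Big],$$

$$n_a(H_3)_{bcd}=(H_4)_{abcd}+\frac1{d+4}\sum_{{\rm cyc}(bcd)}\Big[\delta_{ab}(H_2)_{cd}-\frac2{d+2}\delta_{bc}(H_2)_{ad}\Big].$$

In units of $\lambda_6\lambda_5$ they are

$$\begin{aligned}\sigma\,\psi\cdot Bq,\ \ \beta\,\psi\cdot Sq&\ \mapsto\ \frac{(d-2)e_4+2\lambda_4\lambda_3e}{d+4},\\ \beta\,\psi\cdot w&\ \mapsto\ \frac{(d-2)e_4}{d+4}+\lambda_4\lambda_3\frac{(d+2)e_2-2e_1}{d(d+4)},\\ h_4\,Bq\cdot Sq&\ \mapsto\ \lambda_4\lambda_3e .\end{aligned}$$

Since $\lambda_4\lambda_3=dp/2$, the terms (20) contribute

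$$\alpha\Big[pY_1-\frac{3d+8}{16}\,pY_2-\frac{8t}{d+12}Y_4\Big]$$

to $\dot N$. This completes (15).

As a check, at $d=2$ one has $Y_1=\frac12\cos2\theta$, $Y_2=0$, $Y_4=-\frac18\cos4\theta$ and $\alpha=4f_6$. The couplings $\frac72f_6$ and $-4f_6$ of (10) are recovered.

## Appendix II

Throughout this appendix $0\le t\le1$. Put $\Sigma=a_1+a_2$ and $\Pi=a_1a_2+b_1b_2$. Then

$$\Sigma=\frac52-\frac t{(1+t)(2+t)}\in\Big[\frac73,\frac52\Big],\qquad1\le\Pi\le\frac{1+19t/4}{1+t}.\tag{21}$$

The lower bound on $\Pi$ follows from $(4+3t+t^2)(1+3t)\ge2(1+t)^2(2+t)$. The upper bound follows from $(1+t)a_1\le2+t$ and $(1+t)b_2\le5/3$.

*Positivity of (14).* With $x=\xi^2-5/(d+8)$, we have $h_6=x^3-3A_1x-A_0$, where

$$A_1=\frac{10(d+3)}{(d+8)^2(d+6)},\qquad A_0=\frac{40t(d+3)}{(d+8)^3(d+6)(d+4)}\le\frac t{240}.$$

At $d=2$, $A_1=1/16$, and its logarithmic derivative is at most $\frac15-\frac2{11}-\frac19<-\frac1{12}$. The local minimum of the cubic therefore satisfies

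$$-2A_1^{3/2}-A_0\ge-\frac{1-t/10}{32}-\frac t{240}>-\frac1{30}.$$

Also $h_6\ge-1/32$ at $\xi=0$. Hence $h>0$.

*Stability of $\Omega_\epsilon$.* Put $R=a_2+(3d+8)b_1/16$. By (21), $2R\ge\Pi$. The coefficients are

$$c_1=\Sigma+a_3,\qquad c_2=\Pi+\Sigma a_3+\tfrac72p\alpha^2,\qquad c_3=\Pi a_3+\tfrac72p\alpha^2R .$$

The function $(1+t)^2\alpha$ is log-concave, since the second derivative of its logarithm is at most

$$-\frac1{(d-1)^2}+\frac1{d^2}+\frac1{36}+\frac2{64}+\frac2{100}+\frac1{144}<0 .$$

Its endpoint values are $15/8$ and $1.93\ldots$, so $\alpha\ge7/[4(1+t)^2]$. Moreover $p\ge8/35$. When $W>0$, we have $W/\Delta\le(1-11t/8)/(1+t)$, and so

$$(1+t)^4\left(a_3+\tfrac74p\alpha^2\right)\ge\tfrac{49}{40}+\tfrac{14}{15}t(1+t)^2-\left(1-\tfrac{11}8t\right)(1+t)^3\ge\tfrac9{40}-\tfrac7{10}t+2t^2>0.\tag{22}$$

When $W\le0$, the left side is evidently positive. Thus $c_3\ge\Pi(a_3+\frac74p\alpha^2)>0$. Since $a_3\ge-1$, we also have $c_1>0$.

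It remains to consider

$$c_1c_2-c_3=\Sigma(\Pi+\Sigma a_3+a_3^2)+\tfrac72p\alpha^2(\Sigma-R+a_3).$$

Here $\Sigma-R\ge\frac43-\frac{17}{32}>0$, which settles the case $a_3\ge0$.

Let $a_3=-s<0$. The bound on $W/\Delta$, together with $(1+t)a_1\ge2+t/2$, gives

$$\Sigma-R-s\ge\frac{1+13t/16}{1+t}\ge\frac{13}{16}.$$

By (22), the second term of $c_1c_2-c_3$ exceeds $13s/8$. By (21), the first is either nonnegative or at least $\frac52(1-\frac52s+s^2)$. In the latter case their sum exceeds $\frac52-\frac{37}8s+\frac52s^2$, which is positive for all $s$. This proves (7).

*Stability of $\Omega_2$.* The coefficients are

$$c_1=\Sigma+m-n_0,\qquad c_2=\Pi+\Sigma(m-n_0)-\frac{6Fb_1(d+2)}\Lambda,\qquad c_3=(m-n_0)\Pi-\frac{FGt}{(1+t)^3},$$

where

$$G=\frac{3(-d^3+3d^2+8d+8)}{d^2(d+4)} .$$

We have $0<G\le7/2$, the upper bound being equivalent to $(d-2)(13d^2+36d+24)\ge0$. Also $t/(1+t)^3\le4/27$, $n_0\le1/3$, $F<m$ and $m\ge3$. Therefore

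$$c_3\ge\tfrac89m-\tfrac{14}{27}m>0 .$$

The term subtracted in $c_2$ is at most $F$, whereas $\Sigma(m-n_0)>m$. Hence $c_2>\Pi$, and $c_1c_2>(m-n_0)\Pi\ge c_3$.

*Monotonicity in (19).* Write

$$F_c=\frac{mW(\Delta+8/m)}{144},\qquad\rho_c=\frac{rW(\Delta+8/m)}{144}.$$

Assume $\epsilon\ge1$ and $W>0$. The logarithmic derivatives of $m$ and $r$ with respect to $d$ are at most $1/2$. That of $W=8-11t-t^2$ is at most $-11/8$.

Finally, $\Delta+8/m\ge(32+23t)/3$, and its derivative is at most $9+2t$. Its logarithmic derivative is therefore at most $27/32$. The logarithmic derivatives of $F_c$ and $\rho_c$ are thus at most

$$\tfrac12-\tfrac{11}8+\tfrac{27}{32}=-\tfrac1{32}<0 .$$
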